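# Torsions for manifolds with elliptic boundary conditions and comparison formulas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burghelea, Friedlander and Kappeler computed the quotient of the analytic and the Reidemeister torsion of a compact manifold $M$, with coefficients in a flat bundle of Hilbert modules, when each boundary component carries the absolute or the relative boundary condition. We compute it for every elliptic boundary condition of the de Rham complex, local or pseudodifferential. Such a condition is an elliptic subcomplex $B$ of the forms on $\partial M$. It contributes the torsion of $B$, a cohomological term and the integral of a local density. For product-like metrics, unitary coefficients and local conditions, this integral vanishes if $\dim M$ is even, and it can be nonzero in every odd dimension $\ge3$. For the Hodge filtration of a Kähler boundary we obtain an exact relation between analytic, Reidemeister and holomorphic torsion.

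**Contents**

0. Introduction.
1. Hilbert complexes with varying inner products.
2. Torsions for elliptic boundary conditions.
3. Applications.
4. Appendix: On well-posed boundary conditions.

## 0. Introduction

The aim of this paper is to extend the comparison theorem [BFK, Theorem 3.1] from absolute and relative boundary conditions to all elliptic ones.

We first fix the notation. Let $(M,g)$ be a compact Riemannian manifold of dimension $n+1\ge2$ with boundary $Y=\partial M$. Let $\mathcal A$ be a finite von Neumann algebra, and $\mathcal F$ a flat bundle of $\mathcal A$-Hilbert modules of finite type with a Hermitian structure. We call $g$ *product-like* if it is a product near $Y$, and $\mathcal F$ *parallel* if its Hermitian structure is parallel. Neither is assumed unless stated. We write $\gamma$ for the pullback of forms to $Y$, $\delta$ for the formal adjoint of $d$, and $\Delta_Y$ for the Laplacian on $\Omega(Y;\mathcal F)$.

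**Definition.** An *elliptic boundary condition* is a space $B=P\,\Omega(Y;\mathcal F)$, where $P$ is a degree preserving, $\mathcal A$-linear, classical pseudodifferential orthogonal projection of order $0$ such that

**(B1)** $dB\subset B$;

**(B2)** the complex $(\operatorname{ran}\sigma(P)(y,\xi),\ \xi\wedge)$ is exact for $\xi\neq0$.

It is *local* if $P$ is a bundle map.

To $B$ belongs the Hilbert complex of $L^2$-forms on $M$ with domain
$$D_B=\{\omega\in L^2:\ d\omega\in L^2,\ P\gamma\omega=\gamma\omega\}.$$
Every ideal boundary condition in the sense of [BL] for which $d+\delta$ is a well-posed pseudodifferential boundary problem is of this form (see the Appendix). The relative condition is $B=0$. The conditions of [BFK] are $B=\Omega(\partial_+M;\mathcal F)$, where $\partial_+M$ is a union of components of $Y$.

Put $T_{an}(M,B)=T(D_B)$, and let $T(B)$ be the analytic torsion of $(B,d)$ with its $L^2$ inner product. Let $\mathcal H_B$ be the sequence in reduced cohomology
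$$\cdots\to H^q(D_0)\to H^q(D_B)\to H^q(B)\to H^{q+1}(D_0)\to\cdots,$$
with the $L^2$ inner products and with $H^q(D_0)$ in degree $3q$.

As in [BFK], logarithms of torsions lie in the space $\mathbb D\supset\mathbb R$ of functions of $\lambda>0$ modulo those which tend to $0$ as $\lambda\to0$. They are defined in (1.1) and (2.8). They are the usual real numbers if $D_0$, $D_B$ and $B$ are of determinant class, in particular if $\mathcal A=\mathbb C$.

**Theorem 2.7.** *For every metric $g$, every Hermitian structure and every elliptic boundary condition $B$,*
$$\log T(D_B)=\log T(D_0)+\log T(B)+\log T(\mathcal H_B)+\int_Y\alpha_B .\tag{0.1}$$
*The density $\alpha_B$ is given by (2.10). Its value at $y$ depends only on finite jets at $y$ of $g$, of the Hermitian structure in a flat frame, and of the components of order $\ge-n$ of the symbol of $P$.*

The comparison theorem of [BFK] is proved under the hypothesis

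**(H)** $g$ is product-like, $\mathcal F$ is parallel, and $M$ and $\partial M$ are of determinant class with coefficients in $\mathcal F$.

For the relative condition it states that
$$\log T(D_0)=\log T_{Re}(M,\partial M)+\tfrac14\chi(\partial M;\mathcal F)\log2 .\tag{0.2}$$
Define
$$\log T_{Re}(M,B):=\log T_{Re}(M,\partial M)+\log T(B)+\log T(\mathcal H_B).$$
For $B=\Omega(\partial_+M;\mathcal F)$ this is the torsion $\log T_{Re}(M,\partial_-M)$ of [BFK], by Milnor's additivity formula and the theorem for closed manifolds [BFKM].

**Theorem 3.1.** *Assume (H). For every elliptic boundary condition $B$,*
$$\log T_{an}(M,B)-\log T_{Re}(M,B)=\tfrac14\chi(\partial M;\mathcal F)\log2+\int_Y\alpha_B .\tag{0.3}$$
*The integral vanishes in each of the following cases:*

*(a) $[P,\Delta_Y]$ is smoothing;*

*(b) $B$ is local and $\dim M$ is even;*

*(c) $\dim M=2$.*

**Remark.** For closed manifolds the equality of the torsions is due to Cheeger [Ch] and Müller [Mü], and for Hilbert modules to [BFKM]. For $\mathcal A=\mathbb C$, formula (0.2) is due to Lück [Lü] and Vishik [Vi]. More general metrics and bundles were treated by Lück and Schick [LS], Brüning and Ma [BM] and Waßermann [Wa], always with absolute or relative conditions. Theorem 2.7 carries any formula for the relative condition over to all $B$.

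Vishik and Lesch [Le] also use a family of transmission conditions. Determinants for particular classes of boundary conditions are compared in [SW], [HL] and [KL]. The Fredholm theory of complexes with projection conditions is developed in [SS]. I know of no earlier torsion formula for general $B$.

Next we consider two families of local conditions.

**Theorem 3.2.** *Assume (H). Let $Y$ be Kähler and $B=\bigoplus_{r\ge\ell}\Omega^{r,*}(Y;\mathcal F)$. Then*
$$\begin{aligned}\log T_{an}(M,B)={}&\log T_{Re}(M,\partial M)+\sum_{r\ge\ell}(-1)^r\log T\big(\Omega^{r,*}(Y;\mathcal F),\bar\partial\big)\\&+\log T(\mathcal H_B)+\tfrac14\chi(\partial M;\mathcal F)\log2 .\end{aligned}\tag{0.4}$$

**Remark.** For $\dim M=3$ and $\ell=1$ this is the chiral boundary condition of Chern–Simons theory. It is studied from that point of view in [CMW] and, with its higher dimensional versions, in [GRW].

Now let $Y$ be an oriented surface. Let $V\subset\mathcal F|_Y$ be any smooth subbundle, with orthogonal projection $p$ and degree $\deg V=\frac i{2\pi}\int_Y\operatorname{tr}(p\,\nabla p\wedge\nabla p)$. Put
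$$B_V=\Omega^{1,0}(Y;V)\oplus\Omega^{0,1}(Y;V^\perp)\oplus\Omega^2(Y;\mathcal F).$$

**Theorem 3.3.** *If $g$ is product-like and $\mathcal F$ is parallel, then*
$$\int_Y\alpha_{B_V}=-\deg V-\frac{1-\log2}{8\pi}\int_Y|\nabla p|^2 .\tag{0.5}$$
*In every odd dimension $\ge3$ there is an example with $\mathcal A=\mathbb C$ which satisfies (H) and has a local $B$ with $\int_Y\alpha_B\ne0$.*

Thus the last term of (0.3) cannot be omitted, and the parity assumption in (b) is sharp.

Several tools are taken from earlier work. Reducing to a boundary operator with a parameter, and finding a constant by letting the parameter tend to infinity, is the method of [BFK1]. The variation formula is that of Ray and Singer [RS]. Mapping cones are used to avoid the determinant class condition in [BFK2]. The calculus of 2.1 is a simplified form of that of Grubb and Seeley [GrS].

The proof rests on identity (2.5). It shows that the boundary values of $D_B$ form the complex $B$ itself, with an inner product depending on the parameter. This inner product can then be deformed to one which commutes with $d$.

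Section 1 contains three abstract statements. Theorem 2.7 is proved in section 2 and the other theorems in section 3.

## 1. Hilbert complexes with varying inner products

All operators are $\mathcal A$-linear. We write $\operatorname{Tr}$ for the von Neumann trace and $\operatorname{Str}$ for its alternating sum over the degrees. *Finite rank* refers to the von Neumann dimension.

For a Hilbert complex $C$, let $H(C)$ be the reduced cohomology with its quotient inner product, and put
$$q^C_\lambda(x)=\lambda\|x\|^2+\|dx\|^2,\qquad X_C=d^*d(\lambda+d^*d)^{-1}.$$
Homotopy equivalences are understood with respect to graph norms.

Let $\mu_q$ be the trace of the spectral measure of $d_q^*d_q$ on $(0,\infty)$. Put $\mu_C=\sum(-1)^q\mu_q$ and $\zeta_C(z)=\int_{(1,\infty)}t^{-z}d\mu_C$. Suppose that the $\mu_q$ are finite on bounded sets and of polynomial growth, and that $\zeta_C$ continues meromorphically past $0$. Then we set
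$$\log T(C)=-\tfrac12\zeta_C'(0)+\tfrac12\int_{(0,1]}\log(t+\lambda)\,d\mu_C(t)\ \in\mathbb D.\tag{1.1}$$
Here $\zeta_C'(0)$ means the coefficient of $z$ in the Laurent series. By dominated convergence, $\log T(C)=o(|\log\lambda|)$. The complex is of *determinant class* if $\int_{(0,1]}\log t\,d\mu_q>-\infty$ for all $q$. In that case (1.1) is the real number $\frac12\sum(-1)^{q+1}q\log\det'\Delta_q$.

We use three known results.

**(Q1)** [GS] If $C$ is homotopy equivalent to a complex $K$ of finite type, then its measures $\mu_q$ are finite near $0$, and $C$ is of determinant class iff $K$ is.

**(Q2)** [BFK, Theorem 1.14] Let $0\to S\to K\to S'\to0$ be an exact sequence of complexes of finite type and determinant class, isometrically split in each degree. Then its cohomology sequence $\mathcal H$ is of determinant class, and $T(K)=T(S)T(S')T(\mathcal H)$.

**(Q3)** [BFK, Proposition 1.3] An isomorphism $f:C_1\to C_2$ of complexes of finite type with zero reduced cohomology preserves determinant class. In that case $\log T(C_2)=\log T(C_1)-\frac12\sum(-1)^i\log\det f_i^*f_i$.

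If $q$ and $q'=q(A\,\cdot,\cdot)$ are equivalent inner products and $A-1$ has finite rank, put $\log\operatorname{Sdet}(q'/q)=\operatorname{Str}\log A$. The usual rules for Fuglede–Kadison determinants apply. When $H(C_1)$ and $H(C_0)$ are identified and of finite dimension, $c(C_1,C_0)$ denotes this quantity for their two inner products.

**Lemma 1.1.** *Let $\dim H(C)<\infty$. Let $C_s$ be $C$ with the equivalent inner product $\langle L_s\cdot,\cdot\rangle$, where $L_s=(1-s)L_0+sL_1$. Denote its adjoint differential, Laplacian and harmonic projection by $d^\dagger$, $\Delta_s$ and $\Pi_s$. Put $R_s=(\lambda+\Delta_s)^{-1}$ and $\beta_s=L_s^{-1}(L_1-L_0)$.*

*(i) One has $\int_0^1\operatorname{Str}(\Pi_s\beta_s)\,ds=c(C_1,C_0)$.*

*(ii) If $L_1-L_0$ has finite rank, then*
$$\log\operatorname{Sdet}(q^{C_1}_\lambda/q^{C_0}_\lambda)=\int_0^1\operatorname{Str}(\lambda R_s\beta_s)\,ds,$$
*and this tends to $c(C_1,C_0)$ as $\lambda\to0$.*

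*Proof.* (i) The $s$-derivative of the harmonic representative of a fixed class lies in $\overline{\operatorname{ran}d}$. It is therefore orthogonal to the harmonic elements. Hence the derivative of the inner product on cohomology is represented by $\Pi_s\beta_s\Pi_s$.

(ii) Relative to $q_\lambda^{C_s}$, the derivative of $q_\lambda^{C_s}$ is represented by
$$(1-d^\dagger R_sd)\beta_s+d^\dagger R_s\beta_sd=\lambda R_s\beta_s+[d,\,d^\dagger R_s\beta_s]_+ .\tag{1.2}$$
In the graph norm, $d$ is bounded and $d^\dagger R_s\beta_s$ is bounded of finite rank. So the anticommutator has supertrace zero. Finally, $\lambda R_s\to\Pi_s$ strongly and boundedly. $\square$

For the next statement, let $C$ be a topological direct sum of subcomplexes $S'$ and $C'$, with projection $\pi$ onto $S'$. Suppose that $S'$ is of finite type and that $C'$ has a bounded contraction $h$. Extend $h$ by zero on $S'$. Give $S'$ any inner product equivalent to the induced one.

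Let $S$ be a complex of finite type, and let $v:C\to S$ be bounded of degree $1$ with $dv+vd=0$. Equip the orthogonal sums $\tilde C=S\oplus C$ and $K=S\oplus S'$ with the differential $(x,\phi)\mapsto(dx+v\phi,d\phi)$. Since $dh+hd=1-\pi$, the map
$$J(x,\phi)=(x-vh\phi,\ \phi)$$
is an isomorphism of complexes $\tilde C\to K\oplus C'$. It identifies $H(\tilde C)$ with $H(K)$.

**Proposition 1.2.** *Let $r_\lambda(\phi)=\lambda\langle(\lambda+dd^*)^{-1}v\phi,v\phi\rangle$. As $\lambda\to0$,*
$$\begin{aligned}&\log\operatorname{Sdet}\big((q^C_\lambda+r_\lambda)/q^C_\lambda\big)+c(C,S')\\&\qquad=2\big(\log T(K)-\log T(S)-\log T(S')\big)+c(\tilde C,K)+\mathrm{const}\cdot\log\lambda+o(1).\end{aligned}$$

*Proof.* The form $q^{\tilde C}_\lambda$ restricts to $q^S_\lambda$ on $S$, and
$$\min_xq_\lambda^{\tilde C}(x,\phi)=q^C_\lambda(\phi)+r_\lambda(\phi).$$
By the Schur complement formula, the first term of the statement is $\log\operatorname{Sdet}\big(q_\lambda^{\tilde C}/(q_\lambda^S\oplus q_\lambda^C)\big)$.

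Let $\hat C$ be the orthogonal sum of $S'$ and $C'$. As $J$ is unipotent, it has determinant one. So the term equals
$$\log\operatorname{Sdet}\frac{q_\lambda^{\tilde C}}{J^*q_\lambda^{K\oplus C'}}+\log\operatorname{Sdet}\frac{q^K_\lambda}{q^S_\lambda\oplus q^{S'}_\lambda}+\log\operatorname{Sdet}\frac{q_\lambda^{\hat C}}{q_\lambda^C}.$$
By Lemma 1.1(ii), the outer terms tend to $c(\tilde C,K)$ and $-c(C,S')$. For a complex of finite type,
$$\operatorname{Str}\log(\lambda+d^*d)=2\log T+\mathrm{const}\cdot\log\lambda+o(1).$$
This evaluates the middle term. $\square$

**Lemma 1.3.** *Let $m\ge2$ be an integer and $\mu$ a signed measure with $|\mu|((0,t])=O(t^{m-2})$ for $t\ge1$. Suppose that a smooth function $f$ on $(0,\infty)$ satisfies*
$$\int\partial_\lambda^m\frac t{t+\lambda}\,d\mu(t)=-\partial_\lambda^m\lambda\partial_\lambda f\tag{1.3}$$
*and has, as $\lambda\to\infty$, a finite expansion*
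$$f=\sum_{a>0}(c_a+c_a'\log\lambda)\lambda^a+c'\log\lambda+c_\infty+O(\lambda^{-1/4}).\tag{1.4}$$
*Then $\zeta(z)=\int_{(1,\infty)}t^{-z}d\mu$ continues meromorphically to $\operatorname{Re}z>-1/4$ and is regular at $0$. As $\lambda\to0$,*
$$-\zeta'(0)+\int_{(0,1]}\log(t+\lambda)\,d\mu=f(\lambda)-c_\infty+\mathrm{const}\cdot\log\lambda+o(1).$$
*If (1.4) also contains a multiple of $\log^2\lambda$, the continuation still exists, with at most a simple pole at $0$.*

*Proof.* Let $\ell(x)$ be $\log(1+x)$ minus its Taylor polynomial of degree $m-1$. Put
$$f_+=\int_{(1,\infty)}\ell(\lambda/t)\,d\mu,\qquad f_-=\int_{(0,1]}\log(t+\lambda)\,d\mu .$$
The sum $f_++f_-$ solves (1.3). Hence
$$f=f_++f_-+c\log\lambda+c_0+\lambda\cdot(\text{polynomial}).\tag{1.5}$$
At infinity, $f_-=\mathrm{const}\cdot\log\lambda+O(1/\lambda)$. So $f_+$ has an expansion (1.4) with constant term $c_\infty-c_0$.

For $m-1<\operatorname{Re}z<m$, Fubini's theorem gives
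$$\zeta(z)=\frac{z\sin\pi z}{\pi}\int_0^\infty\lambda^{-z-1}f_+(\lambda)\,d\lambda .$$
A term $\log^k\lambda$ of the expansion contributes $k!\,z^{-k-1}$ to the integral over $[1,\infty)$. The other contributions are regular at $0$. This gives the continuation and the last assertion. It also gives $\zeta'(0)=c_\infty-c_0$. Since $f_+(0)=0$, the claim follows from (1.5). $\square$

## 2. Torsions for elliptic boundary conditions

From now on $m=n+3$, and a prime or $\partial$ denotes $\partial_\lambda$.

### 2.1. Operators with a parameter

A family $A(\lambda)$ on $Y$ is *regular of order $a$* on an interval if each $\partial^lA$ is a continuous family of classical pseudodifferential operators of order $a-2l$. Products of regular families are regular, and so are inverses of invertible elliptic ones. If the orders of $A_1$ and $A_2$ add up to at most $0$, Leibniz' rule and the trace property give, for the supercommutator,
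$$\operatorname{Str}\partial^k[A_1,A_2]=0\qquad(k\ge m-1).\tag{2.1}$$

For $\lambda\ge1$ we need uniform estimates. Put $\kappa=(|\xi|^2+\lambda)^{1/2}$. Symbols take values in the bounded endomorphisms of the fibre. A symbol lies in $S^{a,b}$ if its derivatives of order $k$ in $\xi$, of order $l$ in $\lambda$ and of any order in $y$ are $O(\langle\xi\rangle^{a-k}\kappa^{b-2l})$.

The symbol is *classical* if it has components $\sigma_{a+b-j}$, $j\ge0$, homogeneous of the indicated degree in $(\xi,\sqrt\lambda)$ for $\xi\ne0$, with the following properties. For an excision function $\chi(\xi)$, one has $\chi\sigma_{a+b-j}\in S^{a-j,b}$, and the remainder after $j$ such terms lies in $S^{a-j,b}$.

Let $\Psi^{a,b}$ consist of the families which have such symbols in charts, and for which the kernel of $\partial^lA$ is $O(\lambda^{b/2-l})$ in $C^\infty$ off the diagonal.

Since $\kappa(\xi+\eta)\le2\kappa(\xi)\langle\eta\rangle$ uniformly in $\lambda$, the usual proofs of the composition formula and of $L^2$-boundedness apply. Thus
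$$\Psi^{a,b}\Psi^{a',b'}\subset\Psi^{a+a',b+b'},\qquad\partial\Psi^{a,b}\subset\Psi^{a,b-2},\qquad\Psi^{a+1,b-1}\subset\Psi^{a,b},$$
and elements of $\Psi^{0,b}$ with $b\le0$ have norm $O(\lambda^{b/2})$. Integrating the estimates shows that, for $b<-1$,
$$A\in\Psi^{a,b}\ \Longrightarrow\ \frac1\pi\int_0^\infty t^{-1/2}A(\lambda+t)\,dt\in\Psi^{a,b+1}.\tag{2.2}$$

**Lemma 2.1.** *(i) Let $A\in\Psi^{0,b}$ be invertible for each $\lambda$. Suppose that $\sigma_b(A)^{-1}=O(\kappa^{-b})$, and that $A^{-1}=O(\lambda^{-b/2})$ between some two fixed Sobolev spaces. Then $A^{-1}\in\Psi^{0,-b}$.*

*(ii) If $A\in\Psi^{1,b}$ and $1+b<-n$, its kernel on the diagonal is*
$$\sum_{j=0}^n\lambda^{(1+b+n-j)/2}(2\pi)^{-n}\int\sigma_{1+b-j}(A)(y,\xi,1)\,d\xi+O(\lambda^{b/2+1/4}).$$

*Proof.* (i) The usual recursion gives $Z\in\Psi^{0,-b}$ such that $Z_1=1-AZ$ and $Z_2=1-ZA$ lie in $\Psi^{-\infty,0}$. The identity
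$$A^{-1}=Z+ZZ_1+Z_2A^{-1}Z_1$$
gives the estimates without $\lambda$-derivatives. The others follow from $\partial A^{-1}=-A^{-1}A'A^{-1}$. The identity then shows that $A^{-1}-Z\in\Psi^{-\infty,-b}$.

(ii) By homogeneity, the $j$-th component is $O(|\xi|^{1-j}\kappa^b)$. It is integrable for $j\le n$, and removing $\chi$ changes its integral by $O(\lambda^{b/2})$. The remainder is $O(\langle\xi\rangle^{-n}\kappa^b)$, hence $O(\langle\xi\rangle^{-n-1/2}\lambda^{b/2+1/4})$. $\square$

Put $d_B=dP$, $\delta_B=P\delta P$ and
$$\square=d_B\delta_B+\delta_Bd_B+(1-P)\Delta_Y(1-P).$$
By (B2), $\square$ is elliptic. It commutes with $P$, $d_B$ and $\delta_B$, and on $PL^2$ it is the Laplacian of $B$. Set
$$W=\lambda+\square+1_{[0,1]}(\square),\qquad\Lambda=(\lambda+\Delta_Y)^{1/2}.$$
By Lemma 2.1(i), (2.2) and the resolvent identity,
$$W^{-1/2},\ \Lambda^{-1}\in\Psi^{0,-1},\qquad\Lambda^{-1}-W^{-1/2}\in\Psi^{2,-3}\subset\Psi^{1,-2}.\tag{2.3}$$

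Moreover $X_B=\delta_B(\lambda+\square)^{-1}d_B\in\Psi^{1,-1}$. Apply Lemma 2.1(ii) to $\partial^mX_B$ and integrate the expansion. The last assertion of Lemma 1.3 then shows that $T(B)$ is defined.

### 2.2. Reduction to the boundary

Let $\nu\eta$ be the pullback to $Y$ of the contraction of $\eta$ with the outward unit normal. We use the standard elliptic theory of the relative boundary condition ([Se], [BL]; with von Neumann coefficients [BFKM], [BFK, 2.1], [LS]).

**(E1)** On $D_{\max}=\{\omega\in L^2:d\omega\in L^2\}$ the trace $\gamma$ is bounded into $H^{-1/2}(Y)$ and commutes with $d$. For $\eta\in H^1$,
$$\langle d\omega,\eta\rangle-\langle\omega,\delta\eta\rangle=\langle\gamma\omega,\nu\eta\rangle.$$

**(E2)** Let $d_0$, $\delta_0$, $\Delta_0$ be the operators of $D_0$, and $H_k=\operatorname{Dom}\Delta_0^{k/2}$. Then $H_1=\{\eta\in H^1:\gamma\eta=0\}$ and $H_k\subset H^k$. On $H_2$ one has $\|\eta\|_{H^{k+2}}\le C_k(\|\Delta_0\eta\|_{H^k}+\|\eta\|)$.

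**(E3)** The function $\zeta_{D_0}$ is meromorphic, and regular at $0$.

The operators $d_0$, $\delta_0$ and $G=(\lambda+\Delta_0)^{-1}$ extend to the dual spaces $H_{-k}$. By (E2), $G$ lies in the Schatten class $\mathcal L^{n+1}$.

Let $u=\nu^*:H^{-1/2}(Y)\to H_{-1}$. It is injective, since $\nu$ maps $H_1$ onto $H^{1/2}$. By (E1), for $\omega\in L^2$ and $\phi\in H^{-1/2}$,
$$d_0\omega+u\phi\in L^2\iff\omega\in D_{\max}\text{ and }\gamma\omega=\phi,\tag{2.4}$$
and then $d\omega=d_0\omega+u\phi$. Applying this to a smooth $\omega$ and to $d\omega$ gives $d_0u=-ud$.

Put $\Pi=1_{[0,1]}(\Delta_0)$ and
$$N=u^*Gu,\qquad N^{sm}=u^*\Pi Gu,\qquad N^{la}=N-N^{sm}.$$
Since $\nu\Pi$ maps $L^2$ to $C^\infty$, we have $N^{sm}\in\Psi^{-\infty,-2}$.

**Lemma 2.2.** *(i) The homogeneous components of $N^{la}\in\Psi^{0,-1}$ are locally determined, and $N^{la}-\Lambda^{-1}\in\Psi^{0,-2}$. If $g$ is product-like and $\mathcal F$ is parallel, $N^{la}$ and $\Lambda^{-1}$ have the same components.*

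*(ii) $N^{la}$ is regular of order $-1$ on $[0,\infty)$. As a quadratic form it is comparable with $(1+\lambda+\Delta_Y)^{-1/2}$, uniformly in $\lambda\ge0$.*

*Proof.* (i) The form $\eta=Gu\phi$ solves
$$(\lambda+\Delta)\eta=0,\qquad\gamma\eta=0,\qquad-\gamma\delta\eta=\phi.$$
In a collar with normal coordinate $r$, the operator $\Delta$ has scalar principal part. The last condition reads $-\partial_r\nu\eta+A\nu\eta=\phi$, with a bundle map $A$.

As in [Se], seek an amplitude $\sum_ja_j$. Here $a_j$ is a finite sum of terms $c(y)\,r^i\,\xi^I\kappa^{-k}e^{-r\kappa}$ with $|I|-k-i=-1-j$. Taylor expansion of the coefficients in $r$ determines $(\kappa^2-\partial_r^2)a_j$ from the preceding terms. It also prescribes zero Dirichlet data for the tangential part of $a_j$ and known Neumann data for its normal part. These equations can be solved in the stated form, since
$$(\kappa^2-\partial_r^2)(r^{i+1}e^{-r\kappa})=\big(2\kappa(i+1)r^i-i(i+1)r^{i-1}\big)e^{-r\kappa}.$$
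Only scalars are inverted, and $\nu a_0=\kappa^{-1}e^{-r\kappa}$.

Truncate the sum, patch, cut off, and correct the last boundary condition by a term linear in $r$ near $Y$. The resulting operator $Z$ satisfies both boundary conditions. Given $k$, and with enough terms, the kernel of $(\lambda+\Delta)Z$ and its first $k$ derivatives in all variables are $O(\lambda^{-k})$. By (E2) the same holds, with enough terms, for $N-\nu Z=-\nu G(\lambda+\Delta)Z$.

So $N$ has locally determined components, and its symbol is $\kappa^{-1}$ modulo $S^{0,-2}$. On the product half cylinder the exact solution has $\nu\eta=\Lambda^{-1}e^{-r\Lambda}\phi$. There the construction therefore gives the expansion of $\Lambda^{-1}$. This proves (i).

(ii) The remainder of order $k$ in the Taylor expansion of $N^{la}$ at $\lambda=1$ is
$$(1-\lambda)^ku^*(1+\Delta_0)^{-k}(1-\Pi)Gu.$$
It maps $H^{1/2-k}$ to $H^{k-1/2}$, smoothly in $\lambda\ge0$. Together with (i) this gives regularity.

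By (i), $\|(N^{la}-\Lambda^{-1})\Lambda\|=O(\lambda^{-1/2})$. Since the square root is operator monotone, $|N^{la}-\Lambda^{-1}|\le C\lambda^{-1/2}\Lambda^{-1}$. This proves the comparison for large $\lambda$. For bounded $\lambda$, the upper bound follows from regularity. The lower bound holds because $N^{la}$ decreases with $\lambda$. $\square$

Call a family $L=PLP$ *admissible* if it is regular of order $-1$, is elliptic on the range of $P$, and defines inner products equivalent to that of $PH^{-1/2}$. The families
$$L_0=PW^{-1/2},\qquad L_1=PN^{la}P,\qquad L_2=PNP$$
and their convex combinations are admissible on $(0,\infty)$. The first two are admissible on $[0,\infty)$. Inverses of operators on $B$ are taken on the range of $P$.

Let $C(L)$ be the Hilbert complex $PH^{-1/2}$ with inner product $\langle L\cdot,\cdot\rangle$ and domain
$$\mathcal T_B=\{\phi\in PH^{-1/2}:d\phi\in H^{-1/2}\}.$$
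Smoothing by $e^{-t\square}$ shows that $B$ is a core. Hence $d^\dagger=L^{-1}\delta_BL$, and the Laplacian $\Delta_L$ is elliptic by (B2). With $R=(\lambda+\Delta_L)^{-1}$ put
$$Q=\lambda L+\delta_BLd,\qquad U=\lambda Q^{-1}=(1-d^\dagger Rd)L^{-1},\qquad\Theta(L)=-\operatorname{Str}\partial^m(UQ').$$
The operator $Q$ represents the form $q_\lambda^{C(L)}$. Both $Q$ and $U$ are regular of order $1$ on $(0,\infty)$.

**Proposition 2.3.** *For $k\ge n+1$ the operator $\partial^kX_{D_B}$ is of trace class, and*
$$\operatorname{Str}\partial^m(X_{D_B}-X_{D_0})=\Theta(L_2).$$

*Proof.* Let $E=-\delta_0Gu:H^{-1/2}\to L^2$. For $\phi\in\mathcal T_B$, the relation $d_0u=-ud$ gives
$$d_0E\phi+u\phi=\lambda Gu\phi+Ed\phi\in L^2.$$
By (2.4), $E\phi\in D_B$, $\gamma E\phi=\phi$ and $dE\phi=\lambda Gu\phi+Ed\phi$.

For $\omega\in D_{\max}$, apply (E1) to the pairs $(\omega,Gu\phi)$ and $(d\omega,Gu\,d\phi)$. This yields
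$$\lambda\langle\omega,E\phi\rangle+\langle d\omega,dE\phi\rangle=\lambda\langle\gamma\omega,N\phi\rangle+\langle d\gamma\omega,Nd\phi\rangle .\tag{2.5}$$
So $D_B=D_0\oplus E\mathcal T_B$ is orthogonal for $q_\lambda$, and on the second summand $q_\lambda$ is $q_\lambda^{C(L_2)}$.

The vector $(\lambda+d^*d)^{-1}f$ represents the functional $\langle\cdot,f\rangle$ with respect to $q_\lambda$. Since $X=1-\lambda(\lambda+d^*d)^{-1}$, it follows that
$$X_{D_B}-X_{D_0}=-EUE^*.\tag{2.6}$$
From $d_0\delta_0=(\lambda+\Delta_0)-\lambda-\delta_0d_0$ and $N'=-u^*G^2u$ we also obtain
$$PE^*EP=P(N+\lambda N'+\delta N'd)P=Q'.\tag{2.7}$$

Both $\partial^jE=(-1)^jj!\,G^jE$ and $\partial^jU:H^{1/2}\to H^{-1/2}$ lie in $\mathcal L^{(n+1)/j}$ for $j\ge1$, and are bounded for $j=0$. By Hölder's inequality, every term of $\partial^k(EUE^*)$ is of trace class. The same holds after moving its first factor to the end, and this does not change the trace. Now use (2.6) and (2.7). $\square$

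### 2.3. Cohomology and determinant class

Let $S=\operatorname{ran}\Pi$, $\Pi_B=P\,1_{[0,1]}(\square)$ and $S_B=\operatorname{ran}\Pi_B$. Give $S$ and $S_B$ their $L^2$ inner products. On both modules the $H^1$-norm is bounded by a multiple of the $L^2$-norm. By Poincaré's inequality, averaging over small cubes embeds them in modules of finite type. So they are of finite type.

The operator $h=\delta_BW(0)^{-1}(P-\Pi_B)$ has order $-1$ and satisfies $dh+hd=P-\Pi_B$ on $B$. We are thus in the situation of Proposition 1.2, with
$$C=C(L_1(0)),\qquad S'=S_B,\qquad v=\Pi u.$$
Let $\tilde C$ and $K$ be the complexes defined there.

**Lemma 2.4.** *The map $\rho\omega=(\Pi\omega,\gamma\omega)$ is a homotopy equivalence $D_B\to\tilde C$ and induces an isometry in reduced cohomology.*

*Proof.* By (2.4), $\rho$ is a chain map. It is onto $S\oplus\mathcal T_B$, and its kernel $D_0\cap S^\perp$ is contractible. So it is a homotopy equivalence.

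Let $(x,\phi)$ be closed, and put $\omega=x-\delta_0\Delta_0^{-1}(1-\Pi)u\phi$. By (2.4), $\omega$ is a closed preimage of $(x,\phi)$. Since $d_0u\phi=0$, we have
$$\|\omega\|^2=\|x\|^2+\langle N^{la}(0)\phi,\phi\rangle.$$
The closed elements of $\ker\rho$ are exact and orthogonal to $\omega$. Also $\rho$ maps exact elements onto exact elements. The second assertion follows. $\square$

In particular $D_B$ is homotopy equivalent to $K$. By (Q1) and Proposition 2.3, its spectral measures satisfy $\mu_q((0,t])=O(t^{n+1})$ for $t\ge1$.

**Definition.**
$$\log T(\mathcal H_B):=\log T(K)-\log T(S)-\log T(S_B)+\tfrac12c(D_B,K)\ \in\mathbb D.\tag{2.8}$$

**Proposition 2.5.** *If $D_0$, $D_B$ and $B$ are of determinant class, then so is $\mathcal H_B$, and (2.8) is the logarithm of its torsion.*

*Proof.* By (Q1), the complexes $S$, $K$ and $S_B$ are of determinant class. The equivalence $\omega\mapsto(\Pi\omega-vh\gamma\omega,\Pi_B\gamma\omega)$ maps the sequence $0\to D_0\to D_B\to\mathcal T_B\to0$ to $0\to S\to K\to S_B\to0$.

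It therefore identifies the two cohomology sequences. The identification is isometric except on the terms $H^q(D_B)$, which have degree $3q+1$. Apply (Q2) and (Q3). $\square$

### 2.4. Deformation of the inner product and the comparison theorem

**Lemma 2.6.** *For a linear path $L_s$ of admissible families, in the notation of Lemma 1.1,*
$$\partial_s\Theta(L_s)=-\operatorname{Str}\partial^m\lambda\partial(\lambda R_s\beta_s).$$

*Proof.* The family $Z=Q^{-1}\partial_sQ$ is given by (1.2), so it is regular of order $0$. Differentiation gives
$$\partial_s(UQ')=\lambda Z'+[UQ',Z].$$
Apply (2.1) to this commutator and to the anticommutator in (1.2). $\square$

Now take the path from $L_0=PW^{-1/2}$ to $L_1=PN^{la}P$. We claim that, uniformly in $s$,
$$L_s^{-1}\in\Psi^{0,1},\qquad R_s\in\Psi^{0,-2},\qquad\beta_s\in\Psi^{1,-1}.\tag{2.9}$$

For $\lambda\ge1$ the operator $L_s+(1-P)W^{-1/2}$ is comparable with $\Lambda^{-1}$, and its principal symbol is comparable with $\kappa^{-1}$. So its inverse is $O(\lambda^{1/2})$ from $H^{1/2}$ to $H^{-1/2}$. Lemma 2.1(i) gives the first claim, and hence $\Delta_s\in\Psi^{2,0}$.

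The principal symbol of $\Delta_s$ is the Laplacian of the exact complex (B2) for the inner product $\kappa\,\sigma_{-1}(L_s)$. This inner product is uniformly equivalent to the given one. So $\lambda+\Delta_s+(1-P)\square$ satisfies the symbol condition of Lemma 2.1(i). The norm of $R_s$ on $C(L_s)$ is at most $1/\lambda$, and
$$c\lambda^{-1/4}\|\phi\|_{H^{-1/2}}\le\|\Lambda^{-1/2}\phi\|\le\lambda^{-1/4}\|\phi\|.$$
Hence $R_s=O(1/\lambda)$ from $L^2$ to $H^{-1/2}$, which gives the second claim. The third follows from (2.3) and Lemma 2.2(i).

Define
$$\alpha_B(y)=-\frac1{2(2\pi)^n}\int_0^1\!\!\int_{\mathbb R^n}\operatorname{Re}\operatorname{str}\sigma_{-n-2}(R_s\beta_s)(y,\xi,1)\,d\xi\,ds\ |dy|.\tag{2.10}$$
The integrand is $O(|\xi|^{1-n}\kappa^{-3})$, so the integral converges. By Lemma 2.1(ii), it is a coefficient in the expansion of the kernel of $\int\partial^{m-1}(R_s\beta_s)\,ds$ on the diagonal. So it does not depend on the chart. The symbol calculus and Lemma 2.2(i) give the locality stated in the introduction.

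**Theorem 2.7.** *For every $g$, every Hermitian structure and every elliptic $B$, the torsion $T(D_B)$ is defined and (0.1) holds.*

*Proof.* (I) *The function $f$.* Choose a function $e$ on $(0,\infty)$ with
$$\partial^{m-1}e=\int_0^1\operatorname{Str}\partial^{m-1}(R_s\beta_s)\,ds.$$
Put
$$f_1=\lambda e,\qquad f_2=\log\operatorname{Sdet}\big(q_\lambda^{C(L_2)}/q_\lambda^{C(L_1)}\big).$$
The second definition makes sense because $L_2-L_1$ has finite rank.

The expression $\partial^m\lambda\partial f_1$ involves only derivatives of $e$ of order $\ge m-1$. Apply Lemma 2.6 to the paths from $L_0$ to $L_1$ and from $L_1$ to $L_2$, and use Lemma 1.1(ii) for the second path. This gives
$$\Theta(L_2)-\Theta(L_0)=-\partial^m\lambda\partial(f_1+f_2).$$

The operator $L_0$ commutes with $d_B$ and $\delta_B$. For $L_0$ we therefore have $UQ'=1-X_B-\frac\lambda2W^{-1}$ on $B$. By the McKean–Singer cancellation,
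$$\Theta(L_0)=\operatorname{Str}\partial^mX_B+\tfrac12\chi(B)\,\partial^m\frac\lambda{1+\lambda}.$$
By Proposition 2.3, equation (1.3) now holds with
$$\mu=\mu_{D_B}-\mu_{D_0}-\mu_B,\qquad f=f_1+f_2-\tfrac12\chi(B)\log(1+\lambda).$$

(II) *Large $\lambda$.* By (2.9) and Lemma 2.1(ii),
$$\partial^{m-1}e=\sum_{j<n}c_j\lambda^{(n-j)/2-m}-2\Big(\int_Y\alpha_B\Big)\partial^{m-1}\lambda^{-1}+O(\lambda^{-m-1/4}).\tag{2.11}$$
Integrate $m-1$ times and multiply by $\lambda$. The constants of integration contribute only positive powers of $\lambda$. So $f_1$ has an expansion (1.4) with constant term $-2\int_Y\alpha_B$.

Next, $0\le L_2-L_1\le C\lambda^{-1/2}L_1$, and the rank of $L_2-L_1$ is at most $\dim S$. Hence $f_2=O(\lambda^{-1/2})$. Thus $f$ satisfies (1.4) with $c_\infty=-2\int_Y\alpha_B$.

(III) *Small $\lambda$.* Write
$$R_s=\sum_{j=1}^m(\lambda+1+\Delta_s)^{-j}+R_s(\lambda+1+\Delta_s)^{-m}.$$
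The sum is regular on $[0,\infty)$. Therefore
$$f_1=\int_0^1\operatorname{Str}\big(\lambda R_s(\lambda+1+\Delta_s)^{-m}\beta_s\big)\,ds+O(\lambda).$$
The factor following $\lambda R_s$ is continuous in trace norm up to $\lambda=0$.

To find the limit of $\lambda R_s$, put $\mathcal D(\lambda)=d+d^\dagger$. Then
$$\lambda R_s=\frac{\sqrt\lambda}{2i}\Big((\mathcal D-i\sqrt\lambda)^{-1}-(\mathcal D+i\sqrt\lambda)^{-1}\Big).$$
By regularity, $\mathcal D(\lambda)-\mathcal D(0)=O(\lambda)$ in norm on $PH^{-1/2}$. The resolvents are $O(\lambda^{-1/2})$. So replacing $\mathcal D(\lambda)$ by $\mathcal D(0)$ changes $\lambda R_s$ by $O(\sqrt\lambda)$.

Hence $\lambda R_s$ converges strongly and boundedly to the harmonic projection of $C(L_s(0))$. Since $L_0(0)$ induces the $L^2$ inner product on $H(B)$, Lemma 1.1(i) gives
$$f_1(0+)=c(C,S_B).$$

Next, $dv=-vd$ gives $q_\lambda^{C(L_2)}-q_\lambda^{C(L_1)}=r_\lambda$, with $r_\lambda$ as in Proposition 1.2. This form is nonnegative and of bounded rank. The spectral theorem gives
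$$(1+\lambda)^{-1}L_1(0)\le L_1(\lambda)\le L_1(0).$$
Write $r_\lambda=b^*b$. In each degree, $\det((q+r_\lambda)/q)=\det(1+bq^{-1}b^*)$ is monotone in $q$. It follows that
$$f_2=\log\operatorname{Sdet}\big((q^C_\lambda+r_\lambda)/q^C_\lambda\big)+O(\lambda).$$
By Proposition 1.2 and Lemma 2.4,
$$f=2\log T(\mathcal H_B)+\mathrm{const}\cdot\log\lambda+o(1).$$

(IV) *Conclusion.* By Lemma 1.3, $\zeta_{D_B}-\zeta_{D_0}-\zeta_B$ continues past $0$ and is regular there. So $T(D_B)$ is defined. The same lemma gives (0.1) up to a multiple of $\log\lambda$. This multiple is zero, because every term of (0.1) is $o(|\log\lambda|)$. $\square$

## 3. Applications

In this section $g$ is product-like and $\mathcal F$ is parallel. By Lemma 2.2(i), $L_1$ may be replaced by $P\Lambda^{-1}P$ in (2.10) and (2.11).

### 3.1. The quotient of the analytic and the Reidemeister torsion

**Theorem 3.1.** *Under (H), formula (0.3) holds. In the cases (a), (b) and (c) one has $\int_Y\alpha_B=0$.*

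*Proof.* Formula (0.3) follows from (0.1) and (0.2).

*Case (b).* If $P$ is a bundle map, then $d_B$, $\delta_B$ and $\square$ are differential operators. Consider the following property of a symbol: under $\xi\mapsto-\xi$, the $j$-th component below the leading degree is multiplied by $(-1)^j$.

The symbols of $P$, $W$ and $\Lambda^2$ have this property. Those of $d_B$ and $\delta_B$ have it with an additional sign. The property is preserved by composition, inversion and (2.2). Hence $R_s\beta_s$, whose leading degree is $-2$, has it. For odd $n$ the integrand of (2.10) is therefore odd in $\xi$, and $\alpha_B=0$.

*Cases (a) and (c).* Suppose that $[P,d]$ has order $\le k$ and $[P,\Delta_Y]$ has order $\le l$, where $k+l\le2-n$. This is clear in case (a). In case (c) we have $n=1$, and $\xi\wedge$ is a multiple of a unitary map from $0$-forms to $1$-forms. By (B2) it commutes with $\sigma(P)$. So we can take $k=0$ and $l=1$.

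On $B$ we have $[d,L_0]=0$ and
$$[d,P\Lambda^{-1}P]=-Pd(1-P)[\Lambda^{-1},P]P.$$
Here $Pd(1-P)=[P,d]$. By (2.2) and the resolvent identity, the components of $[\Lambda^{-1},P]$ have degree $\le l-3$. So those of $[d,L_s]$ have degree $\le-n-1$, and those of $[d,\beta_s]$ have degree $\le-n$.

Since $d$ commutes with $R_s$ and $P=\Pi_B+dh+hd$, formula (2.1) gives
$$\operatorname{Str}\partial^{m-1}(R_s\beta_s)=\operatorname{Str}\partial^{m-1}\big(\Pi_BR_s\beta_s+hR_s[d,\beta_s]\big).$$
The family in parentheses on the right lies in $\Psi^{1,-3}$ and has no component of degree $\ge-n-2$. By Lemma 2.1(ii) and (2.11), $\int_Y\alpha_B=0$. $\square$

The vanishing statements did not use the determinant class assumption.

### 3.2. Hodge filtrations

**Theorem 3.2.** *Assume (H), and let $Y$ be Kähler. Then $B=\bigoplus_{r\ge\ell}\Omega^{r,*}(Y;\mathcal F)$ is elliptic and (0.4) holds.*

*Proof.* The symbol complex of $B$ has a filtration whose quotients are the exact Dolbeault symbol complexes. This gives (B2). By the Kähler identities, $P$ commutes with $\Delta_Y$. In view of Theorem 3.1(a), it remains to compute $T(B)$.

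In this proof $\partial$ and $\bar\partial$ are the Dolbeault operators. Let $Z$ be the part of $\ker\partial^*\cap\ker\bar\partial^*$ orthogonal to the harmonic forms. The complement of the harmonic forms is the orthogonal sum of the closures of $Z$, $\partial Z$, $\bar\partial Z$ and $\partial\bar\partial Z$. These are isometric copies of $Z$. Between them, the nonzero blocks of $\partial$ and $\bar\partial$ are $\pm(\Delta_Y/2)^{1/2}$.

Let $\tau_r$ be the alternating sum over $q$ of the spectral measures of $\Delta_Y/2$ on $Z^{r,q}$. The measure $\mu$ of the complex $(\Omega^{r,*},\bar\partial)$ is then $\tau_r+\tau_{r-1}$.

For $r\ge\ell$, all four copies of $Z^{r,q}$ lie in the closure of $B$, and their contributions to $\mu_B$ cancel. For $r=\ell-1$, only $\partial Z^{r,q}\to\partial\bar\partial Z^{r,q}$ lies there, starting in degree $\ell+q$. Also $\tau_r=0$ for $r=\dim_{\mathbb C}Y$. Hence
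$$\mu_B=(-1)^\ell\tau_{\ell-1}=\sum_{r\ge\ell}(-1)^r(\tau_r+\tau_{r-1}).\qquad\square$$

### 3.3. The local term in dimension three

**Theorem 3.3.** *The condition $B_V$ is elliptic and (0.5) holds. In every odd dimension $\ge3$ there is an example with $\mathcal A=\mathbb C$ which satisfies (H) and has a local $B$ with $\int_Y\alpha_B\neq0$.*

*Proof.* For real $\xi\ne0$, the map $\xi\wedge$ takes each of $\Lambda^{1,0}$ and $\Lambda^{0,1}$ isomorphically onto $\Lambda^2$. So $B=B_V$ is elliptic.

(I) *The form of the density.* Use normal coordinates and a parallel frame of $\mathcal F$. The principal symbols which are inverted in (2.10) have the form $A_1\otimes p+A_2\otimes(1-p)$, with $A_1$ and $A_2$ acting on the exterior algebra. Lowering the degree of a component by one adds one derivative of $g$ or $p$.

Hence $\alpha_B$ is a universal linear combination of two kinds of terms. The first kind is the Gauss curvature times $\operatorname{tr}p$ or $\operatorname{tr}(1-p)$. The second is the trace of a word in $p$ and its derivatives which contains two derivatives in all.

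The curvature terms have coefficient zero, by Theorem 3.1(a) applied to $p=0$ and $p=1$ on the sphere. Differentiating $p^2=p$ reduces the other terms to $\operatorname{tr}(p\nabla_ip\nabla_jp)$. By rotation invariance,
$$\int_Y\alpha_B=k_1\int_Y|\nabla p|^2+k_2\deg V,\qquad|\nabla p|^2=\sum_i\operatorname{tr}(\nabla_ip)^2,$$
with universal constants $k_1$ and $k_2$. We find them from two homogeneous examples with $\mathcal F$ of rank two.

(II) *Decomposition into blocks.* In both examples the symmetry group splits the forms on $Y$ into finite dimensional blocks. All but finitely many blocks have the following description.

The operator $\Delta_Y$ has eigenvalues $\mu_\pm$. Each belongs to a subcomplex with two-dimensional part in degree $1$ and one-dimensional part in degree $2$. The space $B^1$ is spanned by a unit vector of type $(1,0)$ and one of type $(0,1)$. Both vectors have components of squared length $c_\pm$ in the two subcomplexes.

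Put $\kappa_\pm=(\lambda+\mu_\pm)^{1/2}$. On $B^1$ we have $\lambda+\delta_Bd=A_++A_-$, where $A_\pm$ comes from the corresponding subcomplex and $\det A_\pm=c_\pm^2\lambda\kappa_\pm^2$. For $L=P\Lambda^{-1}P$, the operator $Q$ is $A_+/\kappa_++A_-/\kappa_-$ on $B^1$. On $B^2$ it has determinant $\lambda^2/(\kappa_+\kappa_-)$. On an acyclic block, $L_0$ has superdeterminant one.

Let $\Phi=\int_0^1\operatorname{Str}(\lambda R_s\beta_s)\,ds$ on the block. Lemma 1.1(ii) and the expansion of a $2\times2$ determinant give
$$e^{-\Phi}=1-\frac{\lambda(\kappa_+-\kappa_-)(c_+^2\kappa_+-c_-^2\kappa_-)}{\det(A_++A_-)}.\tag{3.1}$$

In both examples $\Phi=O(\lambda(\lambda+\mu_+)^{-2})$ for large $\lambda$, and the series $\sum\Phi$ may be differentiated termwise. So we can take $f_1=\sum\Phi$. Each single block contributes $o(1)$, since $\beta_s\to0$ on it. By (2.11),
$$\int_Y\alpha_B=-\tfrac12\lim_{\lambda\to\infty}\sum\Phi .$$
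The limit is a limit of dominated Riemann sums. We shall use
$$\int_0^\infty\frac{t\,dt}{(1+t)(2+t)^2}=1-\log2.$$

(III) *The torus.* Let $Y$ be a flat torus and $a$ a constant real $1$-form. Let $\mathcal F=\mathbb C^2$ with $\nabla=d+i\operatorname{diag}(a,-a)$, and let $V$ be spanned by $(1,1)$. Then $\deg V=0$ and $|\nabla p|^2=2|a|^2$.

The blocks are the Fourier modes $\xi$, with $\mu_\pm=|\xi\pm a|^2$ and $c_\pm=\frac12$. On $B^1$ we have $\delta_Bd=|\xi|^2/2+O(1+|\xi|)$. By (3.1),
$$\lim\sum\Phi=\frac{\operatorname{Vol}Y}{4\pi^2}\int_{\mathbb R^2}\frac{4\langle\xi,a\rangle^2\,d\xi}{(1+|\xi|^2)(2+|\xi|^2)^2}=\frac{(1-\log2)\,|a|^2\operatorname{Vol}Y}{2\pi}.$$
So $k_1=-(1-\log2)/(8\pi)$.

(IV) *The sphere.* Let $Y$ be the unit sphere, $\mathcal F=\mathbb C^2$ the trivial bundle, and $V$ the tautological line bundle. Then $\deg V=-1$ and $\int_Y|\nabla p|^2=4\pi$.

The blocks are the multiplicity spaces of the irreducible representations of $SU(2)$ of dimension $2k$, each counted $2k$ times. For $k\ge2$ they are as in (II), with $\mu_\pm=k^2\pm k$.

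The bundle $V$ is holomorphic and $V^\perp$ is antiholomorphic. So on the two summands of $B^1$, the operator $\delta_Bd$ is the Dolbeault Laplacian of the homogeneous line bundle of degree $-3$ and its conjugate. Its eigenvalue on the block is $(k^2-1)/2$.

For $1$-forms of pure type, $\langle\Delta_Y\phi,\phi\rangle=2\|d\phi\|^2$. Hence $c_+\mu_++c_-\mu_-=k^2-1$, which gives $c_\pm=\frac12(1\mp1/k)$. With $k^2=\lambda t$, formula (3.1) yields
$$\lim\sum\Phi=\int_0^\infty\Big(\frac t{1+t}-4\Big)\frac{dt}{(2+t)^2}=(1-\log2)-2.$$
So $k_2=-1$, and (0.5) is proved.

(V) *Higher dimensions.* In (III), choose $|a|$ different from the lengths of all frequencies, including the frequency $0$. Let $M=Y\times[0,1]$, with $B_V$ at one end and the relative condition at the other.

On the block $\xi$, the determinant of $d:B^1\to B^2$ is a nonzero multiple of $|\xi|^2-|a|^2$. So $B$ is acyclic. The complex $D_0$ is acyclic because $H(Y;\mathcal F)=0$. Hence $D_B$ is acyclic too.

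On $M\times S^{2j}$, tensoring $B$ with all forms on the sphere gives a local elliptic condition. The three Hilbert complexes are then tensored with the de Rham complex of $S^{2j}$. As they are acyclic, their measures $\mu$ are multiplied by $\chi(S^{2j})=2$. By Theorem 2.7 the integral of $\alpha$ is doubled, so it remains nonzero. $\square$

## 4. Appendix: On well-posed boundary conditions

Let $\mathcal P$ be a classical pseudodifferential orthogonal projection of order $0$, acting on the pairs $(\gamma\omega,\nu\omega)$. Following Seeley, call $\mathcal P$ *well-posed* for $d+\delta$ if the following holds for every $\xi\ne0$: the map $1-\sigma(\mathcal P)$ takes the Cauchy data of the decaying solutions of the model equation on the half line bijectively onto its range.

**Theorem A.** *Let $D$ be a closed complex with $D_0\subset D\subset D_{\max}$. Suppose that the domain of $d_D+d_D^*$ consists of the $H^1$-forms whose boundary values lie in the range of a well-posed $\mathcal P$. Then $D=D_B$ for an elliptic boundary condition $B$, and $\mathcal P=P\oplus(1-P)$. Conversely, this projection is well-posed for every elliptic $B$.*

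*Proof.* Let $\omega$ lie in this domain, and choose $\omega_1\in H^1$ with boundary values $(\gamma\omega,0)$. Then $\omega_1-\omega\in D_0$, and $\omega_1\in\operatorname{Dom}d_D^*$ by (E1). So $\omega_1$ lies in the domain as well. The domain is also graded. Hence $\mathcal P=P\oplus P'$, with $P$ and $P'$ degree preserving.

The domain is a core for both $d_D$ and $d_D^*$. By (E1), the ranges of $P$ and $P'$ are orthogonal. Again by (E1), every smooth $\eta$ with $\gamma\eta=0$ and $P\nu\eta=0$ lies in the domain. Thus $P'=1-P$.

Testing against the core of $d_D^*$ now shows that $D=\{\omega\in D_{\max}:P\gamma\omega=\gamma\omega\}$. Since $dD\subset D$, condition (B1) holds.

Put $c=i\xi\wedge+(i\xi\wedge)^*$ and $\sigma=\sigma(P)$. The decaying solutions of the model equation are $e^{-r|\xi|}(\phi-dr\wedge c\phi/|\xi|)$. So well-posedness means that the map
$$\phi\mapsto\big((1-\sigma)\phi,\ \sigma c\phi\big)\in\ker\sigma\oplus\operatorname{ran}\sigma$$
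is bijective. This holds iff $\sigma c\sigma$ is invertible on $\operatorname{ran}\sigma$. By (B1), $\sigma c\sigma$ is the sum of the differential $i\xi\wedge$ on $\operatorname{ran}\sigma$ and its adjoint. It is invertible iff (B2) holds. $\square$
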